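\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Pro}{\mathsf{P}}
\newcommand{\Exp}{\mathsf{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\epsilon}
\newcommand{\remarks}{\medskip\noindent\underline{\textbf{Remarks}}: }
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\title{Sharp regret of multistage tests\\ with deterministic stage sizes and non-iid data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two distributions of a sequence of possibly dependent observations are tested in stages of deterministic sizes. The regret under each hypothesis is the excess of the expected sample size over the optimum among all sequential tests with the same error control. The smallest number of stages compatible with a given pair of diverging regrets is determined, up to a factor $1+o(1)$ in the regrets, as the two error probabilities go to zero at arbitrary rates. The number of stages may be fixed or growing, and the lower bounds hold for arbitrary stopping rules. With $K$ stages, the optimal regret pairs typically form a staircase with $K$ corners, given by iterated logarithms with explicit constants. With many stages, the regret is governed by an explicit quantization integral. This sharpens the first-order optimality theorem of Xing and Fellouris for 3-stage and 4-stage tests. The results apply to iid data, finite-state Markov chains and first-order autoregressions.
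\end{abstract}

\section{Introduction}
A sequential test can meet given error constraints with far fewer observations, on average, than a test of fixed sample size. For iid data the saving is largest for Wald's Sequential Probability Ratio Test (SPRT) \cite{WW}, but this test must be consulted after every observation. In acceptance sampling and clinical trials one uses instead a \emph{multistage}, or group-sequential, test \cite{DR,JT}, and the easiest ones to run have stage sizes that are fixed in advance. Their boundaries and schedules are usually optimized numerically; see, e.g., \cite{EJ,HYCB}.

To describe the asymptotic theory, let $\alpha,\beta$ be the two error probabilities and write $a=|\log\alpha|$, $b=|\log\beta|$. Lorden \cite{L83} proved that, for iid data and $a\asymp b$, three deterministic stages attain the optimal expected sample sizes to first order. Xing and Fellouris \cite[Theorem 4.3]{XF} extended this to non-iid data and more asymmetric errors. For $a\ge b$, their 3-stage test is first-order optimal when $a\le b^r$, and one of their 4-stage tests when $a\le be^{rb}$, for some fixed $r$. In \cite{XF2} they removed the constraint by letting the number of stages grow.

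First-order optimality does not distinguish three stages from thirty. The distinction appears in the \emph{regret}, the difference between the expected sample size and its optimal value. Second-order results are available for fully sequential tests \cite{LT} and for tests with adaptive stage sizes and a cost per stage \cite{B07}. For three stages, an upper bound of order $\sqrt{b\log b}$ goes back to \cite{L83}. The closest result for more deterministic stages comes from coding with feedback. Yavas, Kostina and Effros \cite{YKE} showed that $K$ decoding times achieve a second-order term of order $\sqrt{n\log_{K-1}n}$, where $n$ is the average blocklength and $\log_k$ the $k$-fold logarithm. That is an achievability result for memoryless channels with one expected stopping time to control. In testing there are two, and they compete for the same stages.

In the present work we determine the optimal trade-off between the two regrets and the number of stages, with sharp constants and with no condition relating $\alpha$ and $\beta$. Let $\ell_i$ and $s_i$ be the asymptotic mean and standard deviation of the sample size of the SPRT under hypothesis $i$.
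\begin{itemize}
\item For regrets much larger than $s_i$, the minimal number of stages is the length of an explicit scalar recursion (Theorem \ref{th:few}). For instance, if $\ell_1/\ell_0$ tends to a limit in $(1,\infty)$, the optimal regret pairs of $K$-stage tests that are first-order optimal are
\[
\big(s_0\sqrt{\log_j b},\ s_1\sqrt{\log_k b}\big),\qquad j,k\ge1,\quad j+k=K-1.
\]
If instead $\ell_0=\ell_1$, the larger regret can be reduced to $(s_0\vee s_1)\sqrt{\log_{K-1}b}$, and no further.
\item For regrets $r_i$ much smaller than $s_i$, the number of stages is the sum of a $\log^*$ term and a quantization integral (Theorem \ref{th:many}). In the first case above it is
\[
2\log^*b+(1+o(1))\sqrt{2\pi}\,(s_0/r_0+s_1/r_1).
\]
\item In the transition between these two ranges, the problem reduces to a deterministic one that involves only the normal distribution and the error exponents (Theorem \ref{th:mid}).
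\end{itemize}
Our assumptions are second-order versions of the G\"artner--Ellis conditions in \cite{XF}. They ask for more, since the answer involves variances, but they hold in the three examples of that paper (with aperiodic chains in the Markov example).

We borrow several ideas. Multistage tests are assembled from fixed-sample-size tests as in \cite{L83,XF,XF2}. The nested-logarithm spacing of stages appears in \cite{YKE}, and randomized stopping at time zero in \cite{PPV}. The lower bound for fixed sample sizes is a conditional form of the tilting argument in \cite{SGB}, and the use of a point density for many stages follows high-resolution quantization \cite{Ben}.

Section \ref{sec:form} states the problem and Section \ref{sec:tests} describes the tests. Section \ref{sec:asy} contains the main results, Section \ref{sec:ex} the examples, and Section \ref{sec:con} concluding comments. Proofs are in Appendices \ref{app:fss}--\ref{app:many}.

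We write $x\wedge y$ and $x\vee y$ for minimum and maximum, $x^+=x\vee0$, $x\sim y$ if $x/y\to1$, and $x\asymp y$ if $x/y$ is bounded away from $0$ and $\infty$. Further, $\log^*x$ is the least $k\ge0$ with $\log_kx\le1$, $\Phi$ is the standard normal distribution function, and $\Exp[Y;E]=\Exp[Y1_E]$.

\section{Problem formulation}\label{sec:form}
The sequence $X_1,X_2,\dots$ has distribution $\Pro_0$ under $H_0$ and $\Pro_1$ under $H_1$. Let $U$ be an independent uniform random variable and $\cF_n=\sigma(U,X_1,\dots,X_n)$, $n\ge0$. We assume that $\Pro_0$ and $\Pro_1$ are equivalent on each $\cF_n$, and denote the log-likelihood ratio by $\Lambda_n=\log(d\Pro_1/d\Pro_0)(\cF_n)$.

\subsection{Tests}
A test is a pair $(\tau,d)$, where $\tau\ge0$ is an almost surely finite stopping time and $d\in\{0,1\}$ is $\cF_\tau$-measurable. As in \cite{XF}, let
\[
\cC(\alpha,\beta)=\{(\tau,d):\Pro_0(d=1)\le\alpha,\ \Pro_1(d=0)\le\beta\},\qquad
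\cL_i=\inf_{\cC(\alpha,\beta)}\Exp_i[\tau].
\]
The \emph{regrets} of a test in $\cC(\alpha,\beta)$ are $R_i=\Exp_i[\tau]-\cL_i$, $i\in\{0,1\}$. A test is a \emph{$K$-stage test} if there are integers $0<n_1<\dots<n_K$, its \emph{looks}, such that $\tau\in\{0,n_1,\dots,n_K\}$. Nothing else is required of the stopping and decision rules.

\subsection{The fixed-sample-size test}
Let $n^*(\alpha,\beta)$ be the least $n$ for which some test of the form ``reject $H_0$ if and only if $\Lambda_n>c$'' belongs to $\cC(\alpha,\beta)$. We call such a test the fixed-sample-size test with levels $(\alpha,\beta)$.

\subsection{Goal}
For $r=(r_0,r_1)$, we want to determine
\[
K^*(r)=\min\{K:\text{ some $K$-stage test in }\cC(\alpha,\beta)\text{ has }R_0\le r_0\text{ and }R_1\le r_1\}.
\]
This is equivalent to describing, for every $K$, the set of attainable regret pairs.

\section{The multistage tests}\label{sec:tests}
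\subsection{Tests built from fixed-sample-size tests}\label{sub:checks}
Take looks $n_1\le\dots\le n_K$, equal looks being merged. At a look $j<K$ the test may perform either or both of the following checks.
\begin{itemize}
\item \emph{Acceptance check}: stop with $d=0$ if the fixed-sample-size test with levels $(\gamma_j,\beta_j)$ accepts $H_0$.
\item \emph{Rejection check}: unless it has just accepted, stop with $d=1$ if the fixed-sample-size test with levels $(\alpha_j,\delta_j)$ rejects $H_0$.
\end{itemize}
At the last look, the fixed-sample-size test with levels $(\alpha_K,\beta_K)$ decides. Each of these tests uses the initial segment of the data that it needs, and $n_j$ must be at least the length of that segment. Over the checks that are performed, we have
\begin{equation}\label{checks}
\begin{gathered}
\Pro_0(d=1)\le\sum_j\alpha_j,\qquad \Pro_1(d=0)\le\sum_j\beta_j,\qquad \Exp_1[\tau;d=0]\le\sum_jn_j\beta_j,\\
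\Pro_0(\tau>n_j)\le\gamma_j,\qquad \Pro_1(\tau>n_j)\le\delta_j .
\end{gathered}
\end{equation}

\subsection{The SPRT on a grid}\label{sub:grid}
Let $\nu_0=\inf\{n:\Lambda_n\le-b-1\}$ and $\nu_1=\inf\{n:\Lambda_n\ge a+1\}$. Given a set $\cG$ of positive integers with maximum $\bar N$, put
\[
\tau'=\nu_0\wedge\nu_1\wedge\bar N,\qquad d=1\{\Lambda_{\tau'}>0\},\qquad \tau=\min\{n\in\cG:n\ge\tau'\}.
\]
Wald's likelihood ratio identity gives
\begin{equation}\label{grid}
\begin{gathered}
\Pro_0(d=1)\le\alpha/e+\Pro_0(\Lambda_{\bar N}>0),\qquad \Pro_1(d=0)\le\beta/e+\Pro_1(\Lambda_{\bar N}\le0),\\
\Exp_1[\tau;d=0]\le\beta\,\Exp_0[\tau]+\bar N\,\Pro_1(\Lambda_{\bar N}\le0).
\end{gathered}
\end{equation}

\subsection{Completion}
The \emph{completion} of a non-randomized test in $\cC(\alpha,\beta)$ uses $U$ to accept $H_0$ at time $0$, with the probability that makes the type-II error exactly $\beta$, and otherwise runs the given test. It is needed only when $\beta a$ is unbounded.

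\section{Asymptotic analysis}\label{sec:asy}
\subsection{Assumptions on the testing problem}
Let $M>0$, and let $\phi\in C^2[0,1]$ satisfy $\phi(0)=\phi(1)=0$ and $\phi''>0$. Put
\[
I_0=-\phi'(0),\quad I_1=\phi'(1),\quad \sigma_i^2=\phi''(i),\quad S_{0,n}=\Lambda_n+nI_0,\quad S_{1,n}=\Lambda_n-nI_1 .
\]
\begin{itemize}
\item[(A1)] There is an adapted sequence $(W_m)$, tight under $\Pro_0$ and $\Pro_1$, such that for all $m,n\ge0$ and $\theta\in[0,1]$,
\[
-W_m\le\log\Exp_0\big[e^{\theta(\Lambda_{m+n}-\Lambda_m)}\mid\cF_m\big]-n\phi(\theta)\le M\quad\text{a.s.}
\]
\item[(A2)] $\Exp_i[S_{i,n}^2]\le Mn$ for all $n$ and $i$.
\item[(A3)] $\sup_x|\Pro_i(S_{i,n}\le x\sigma_i\sqrt n)-\Phi(x)|\le M/\sqrt n$ for all $n\ge1$ and $i$.
\end{itemize}
We assume (A1) and (A2) throughout, and (A3) only where stated. For iid data, (A1) and (A2) just say that $\Lambda_1$ has positive, finite variance under both hypotheses. Define
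\[
\ell_0=b/I_0,\qquad\ell_1=a/I_1,\qquad s_i=\sigma_i\sqrt{\ell_i}/I_i,\qquad\Delta=\ell_1-\ell_0 .
\]
Exchanging the hypotheses preserves the assumptions, with $\phi(1-\theta)$ in place of $\phi(\theta)$. We therefore \emph{label the hypotheses so that $\Delta\ge0$}. Then $b=O(a)$ and $s_0=O(s_1)$.

\subsection{Asymptotic analysis for the fixed-sample-size test}
For $x,y\ge0$ let
\[
h(x,y)=\inf_{0<\theta<1}\frac{(1-\theta)x+\theta y}{-\phi(\theta)} .
\]
This is Hoeffding's trade-off of error exponents \cite{H65}, solved for the sample size.

\begin{lemma}\label{lem:nstar}
As $\alpha,\beta\to0$ at arbitrary rates, $n^*(\alpha,\beta)=h(a,b)+O(\sqrt{a+b})$.
\end{lemma}
\begin{proof} Appendix \ref{app:fss}. \end{proof}

We have $h(0,b)=\ell_0$ and $h(a,0)=\ell_1$. Let $g_i(t)=0$ for $t\le\ell_i$, and for $t>\ell_i$ define $g_i(t)$ by
\[
h(g_0(t),b)=t,\qquad h(a,g_1(t))=t .
\]
Roughly, $e^{-g_i(t)}$ is the least $\Pro_i$-probability with which a test in $\cC(\alpha,\beta)$ continues beyond $t$ observations. Given $r$, the last look will be close to
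\[
N=h(a,b^*),\qquad\text{where}\quad b^*=b\vee\log(\ell_1/r_1).
\]

\subsection{Asymptotic analysis for multistage tests}
\subsubsection{Few stages}
Let $\Psi_i(t)=\ell_i+r_ie^{g_i(t)}$, and consider the recursion
\begin{equation}\label{rec}
p_0=0,\qquad p_{j+1}=\Psi_0(p_j)\wedge\Psi_1(p_j)\wedge N .
\end{equation}
Let $\kappa(r)$ be the first $j$ with $p_j=N$.

\begin{theorem}\label{th:few}
For every $\eps\in(0,1)$ there is a constant $A$ such that, whenever $a,b\ge A$, $r_0\ge As_0$ and $r_1\ge As_1$,
\[
\kappa((1+\eps)r)\le K^*(r)\le\kappa((1-\eps)r).
\]
\end{theorem}
\begin{proof} Appendix \ref{app:few}. \end{proof}

The recursion can be solved in the main cases. Let $\bar b=b\vee\frac12\log a$, $\rho_{0,0}=\Delta$, $\rho_{1,0}=h(a,\bar b)-\ell_1$, and define successively $\rho_{i,l+1}$ by
\begin{equation}\label{rho}
g_i(\ell_i+\rho_{i,l+1})=\log(\rho_{i,l}/s_i).
\end{equation}

\begin{corollary}\label{cor:sep}
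Fix $K\ge2$, and let $\alpha,\beta\to0$ so that $\liminf\ell_1/\ell_0>1$.
\begin{itemize}
\item[(i)] For all $j,k\ge0$ with $j+k=K-1$, some $K$-stage test in $\cC(\alpha,\beta)$ has $R_0\le(1+o(1))\rho_{0,j}$ and $R_1\le(1+o(1))\rho_{1,k}$.
\item[(ii)] Every $K$-stage test in $\cC(\alpha,\beta)$ has $R_0\ge(1-o(1))\rho_{0,j}$ and $R_1\ge(1-o(1))\rho_{1,k}$ for some such $j,k$.
\end{itemize}
For $j,k\ge1$ we have $\rho_{1,k}\sim s_1\sqrt{\log_k\bar b}$ and, if $\log a=o(b)$, $\rho_{0,j}\sim s_0\sqrt{\log_j(a^2/b)}$.
\end{corollary}

\begin{corollary}\label{cor:bal}
Fix $K\ge2$, and let $\alpha,\beta\to0$ so that $\Delta=O(s_1)$. The infimum of $R_0\vee R_1$ over $K$-stage tests in $\cC(\alpha,\beta)$ is $(1+o(1))(s_0\vee s_1)\sqrt{\log_{K-1}b}$.
\end{corollary}

The first-order behavior follows as a by-product.

\begin{corollary}\label{cor:first}
Fix $K\ge3$ and let $\alpha,\beta\to0$. If $a/b\to\infty$, the infimum of $\Exp_0[\tau]$ over $K$-stage tests in $\cC(\alpha,\beta)$ is $(1+o(1))h(\log_{K-1}a,b)$. In general, $K$-stage tests with $\Exp_i[\tau]\sim\cL_i$ for both $i$ exist if and only if $\log_{K-1}a=o(b)$.
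\end{corollary}
\begin{proof}[Proofs] Appendix \ref{app:few}. \end{proof}

\remarks 1) Suppose that $\log a=o(b)$ in Corollary \ref{cor:sep}. Then the tests $\tilde\chi,\hat\chi,\check\chi$ of \cite{XF} attain the corners $(j,k)=(1,1),(2,1),(1,2)$. Indeed, their free parameters minimize the upper bounds in \cite[Section 3]{XF}, and it suffices to insert the values $s_i/\rho_{i,l}$ in those bounds and apply Lemma \ref{lem:nstar}. By (ii), no 4-stage test combines the advantages of $\hat\chi$ and $\check\chi$.

2) The tests in \cite{XF} are non-randomized and have $\tau\ge1$. Omitting the completion adds at most $\beta\ell_1$ to our upper bounds, including the one on $\cL_1$ (see Lemma \ref{lem:regret}). Hence all our results hold for that smaller class when $\beta a=O(1)$, and Corollary \ref{cor:first} holds for it always.

\subsubsection{Many stages}
Let $f_i$ be the normal density with mean $\ell_i$ and variance $s_i^2$, let $\lambda(u,v)=(\log^*v-\log^*u)^+$, and put
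\begin{align*}
Q(r)&=\frac12\max_{0\le w\le1}\left(\int\sqrt{wf_0(t)/r_0+(1-w)f_1(t)/r_1}\,dt\right)^2,\\
J(r)&=\lambda(r_1/s_1,\ \ell_1)+\lambda\big(r_0/s_0,\ (\Delta+r_1)/s_0\big),\qquad\eta=1+\sqrt{\beta a}.
\end{align*}

\begin{theorem}\label{th:many}
Assume also (A3). For every $\eps\in(0,1)$ there is a constant $A$ such that, whenever $a,b\ge A$, $A\le r_0\le\ell_0$ and $A\eta\le r_1\le\ell_1$,
\[
|K^*(r)-J(r)-Q(r)|\le\eps\,Q(r)+A .
\]
For iid data and for the Markov chains of Section \ref{sec:ex}, $\eta$ can be replaced by $1$.
\end{theorem}
\begin{proof} Appendix \ref{app:many}. \end{proof}

\remarks 1) Since $\frac12(\int\sqrt{f_i})^2=\sqrt{2\pi}\,s_i$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{Qbounds}
\sqrt{2\pi}\,(s_0/r_0\vee s_1/r_1)\le Q(r)\le\sqrt{2\pi}\,(s_0/r_0+s_1/r_1).
\end{equation}
The left side is exact if $f_0=f_1$, and the right side is asymptotically exact if $\Delta/s_1\to\infty$.

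2) If $r_i\le s_i$ for both $i$, then $J=2\log^*a+O(1)$ in the setting of Corollary \ref{cor:sep}, and $J=\log^*a+O(1)$ in that of Corollary \ref{cor:bal}.

3) When $\eta$ is bounded, a number of stages of order $\sqrt a$ is necessary and sufficient for bounded regret.

\subsubsection{The transition}
Theorems \ref{th:few} and \ref{th:many} determine the regrets up to a factor $1+o(1)$ when $Q\to0$ and $Q\to\infty$, respectively. To cover $Q\asymp1$, put
\[
\Gamma_i(t)=1-\Phi\big((t-\ell_i)/s_i\big)\ \text{ for }t\le\ell_i,\qquad
\Gamma_i(t)=1-\Phi\big(\sqrt{2g_i(t)}\big)\ \text{ for }t>\ell_i .
\]
Let $\kappa^\circ(r)$ be the least $K$ for which there are $0=t_0\le t_1\le\dots\le t_K=N$ with
\begin{equation}\label{ideal}
\sum_{j<K}(t_{j+1}-t_j)\,\Gamma_i(t_j)-\ell_i\le r_i,\qquad i\in\{0,1\}.
\end{equation}

\begin{theorem}\label{th:mid}
Assume also (A3). For every $\eps\in(0,1)$ there is a constant $A$ such that, whenever $a,b\ge A$, $r_0\ge\eps s_0$ and $r_1\ge\eps s_1$,
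\[
\kappa^\circ((1+\eps)r)\le K^*(r)\le\kappa^\circ((1-\eps)r).
\]
\end{theorem}
\begin{proof} Appendix \ref{app:many}. \end{proof}

\section{Examples}\label{sec:ex}
\subsection{Testing with iid data}
Suppose that $\Lambda_1$ has positive, finite variance under both hypotheses. Then $\phi(\theta)=\log\Exp_0[e^{\theta\Lambda_1}]$ is in $C^2[0,1]$ by dominated convergence, $\phi''>0$, and (A1)--(A2) hold. Finite third moments give (A3), by the Berry--Esseen theorem. This covers any two interior points of a one-parameter exponential family.

For a Gaussian mean, with $I_0=I_1=I$, we get $h(x,y)=(\sqrt x+\sqrt y)^2/I$. When $\alpha=\beta$, the optimal regret with $K\ge2$ stages is thus asymptotic to $\sqrt{2a\log_{K-1}a}/I$.

\subsection{Testing the coefficient of a first-order autoregression}
Let $X_n=\mu X_{n-1}+\varepsilon_n$, with $X_0=0$ and iid standard normal $\varepsilon_n$, where $\mu=\mu_i\in(-1,1)$ under $\Pro_i$ and $\mu_0\ne\mu_1$. Put $\mu_\theta=(1-\theta)\mu_0+\theta\mu_1$. Successive Gaussian integrations give
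\[
\Exp_0\big[e^{\theta(\Lambda_{m+n}-\Lambda_m)}\mid\cF_m\big]=e^{-c_nX_m^2/2}\prod_{j<n}(1+c_j)^{-1/2},
\]
where $c_0=0$ and $c_{j+1}=\theta(1-\theta)(\mu_1-\mu_0)^2+\mu_\theta^2c_j/(1+c_j)$. This map is a smooth contraction of $[0,\infty)$, uniformly in $\theta$. So $c_j$ converges geometrically to the fixed point $c(\theta)$, together with its first two derivatives in $\theta$. Hence (A1) holds with $W_m=M(1+X_m^2)$ and
\[
\phi(\theta)=-\tfrac12\log(1+c(\theta))=-\frac1{4\pi}\int_{-\pi}^{\pi}\log\big\{(1-\theta)|1-\mu_0e^{\mathrm it}|^2+\theta|1-\mu_1e^{\mathrm it}|^2\big\}\,dt .
\]
The second equality holds because the expression in braces is $(1+c)|1-\mu_\theta e^{\mathrm it}/(1+c)|^2$, and it shows that $\phi''>0$.

Differentiation at $\theta=i$ shows that $S_{i,n}$ has mean $O(1)$ and variance $n\sigma_i^2+O(1)$ under $\Pro_i$, which gives (A2). Finally, $\Lambda_n$ is a quadratic form in $\varepsilon_1,\dots,\varepsilon_n$ with uniformly bounded eigenvalues. The Berry--Esseen theorem for independent summands then gives (A3).

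\subsection{Testing the transition matrix of a Markov chain}
Let $\Pi_0\ne\Pi_1$ be irreducible, aperiodic transition matrices on a finite set, with the same zero entries, and fix the initial state. Let $e^{\phi(\theta)}$ be the Perron root of the matrix with entries $\Pi_0(x,y)^{1-\theta}\Pi_1(x,y)^\theta$. The conditional expectation in (A1) is a row sum of the $n$th power of this matrix. The Perron vector is positive and continuous in $\theta$, so (A1) holds with constant $W_m$.

The function $\phi$ is analytic, and $\phi''(\theta)$ is the asymptotic variance of $\Lambda$ under the tilted chain. If it vanished, $\log(\Pi_1(x,y)/\Pi_0(x,y))$ would have the form $c+u(y)-u(x)$. Then $\phi$ would be affine, hence zero, which forces $\Pi_0=\Pi_1$. Conditions (A2) and (A3) are the variance bound and the Berry--Esseen theorem \cite{Nag} for additive functionals, with positive asymptotic variance, of the finite ergodic chain $(X_{n-1},X_n)$.

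\section{Conclusion}\label{sec:con}
For iid data with finite third moments and for finite Markov chains, the three theorems describe the trade-off between deterministic stages and regret at all rates of $\alpha$ and $\beta$, down to a constant regret. For other models that satisfy (A1)--(A3) the same is true, with one exception: when $\beta a\to\infty$, regrets under $\Pro_1$ of order $\sqrt{\beta a}$ or less are not covered. We have not treated log-likelihood ratios of infinite variance, which the first-order theory of \cite{XF} allows.

\appendix
\section{}\label{app:fss}
In the appendices, $C$ and $c$ are positive constants that depend only on the model, unless stated otherwise or indicated by a subscript. Both $a$ and $b$ are taken sufficiently large. This appendix proves Lemma \ref{lem:nstar}, which is contained in Lemma \ref{lem:fss}.

\begin{lemma}\label{lem:h}
The function $h$ is continuous, concave and homogeneous of degree one. Moreover:
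\begin{itemize}
\item[(i)] $h(x,y)-y/I_0\asymp\sqrt{x(x+y)}$, and $h(x,y)-y/I_0\sim(2\sigma_0^2xy/I_0^3)^{1/2}$ as $x/y\to0$. The symmetric statements hold for $h(x,y)-x/I_1$.
\item[(ii)] There is $L\ge1$ such that the partial derivatives of $\sqrt{h(x,y)}$ with respect to $\sqrt x$ and $\sqrt y$ lie in $[1/L,L]$ for all $x,y>0$.
\end{itemize}
\end{lemma}
\begin{proof}
Concavity and homogeneity are clear. Put
\[
u(\theta)=\theta\phi'(\theta)-\phi(\theta)=\int_0^\theta z\phi''(z)\,dz,\qquad
v(\theta)=u(\theta)-\phi'(\theta)=\int_\theta^1(1-z)\phi''(z)\,dz .
\]
Then $u\asymp\theta^2$ and $v\asymp(1-\theta)^2$, and every $(x,y)\in(0,\infty)^2$ has a unique representation
\begin{equation}\label{param}
(x,y)=(t\,u(\theta),\ t\,v(\theta)),\qquad t>0,\quad0<\theta<1 .
\end{equation}
By convexity, $(1-\theta')u(\theta)+\theta'v(\theta)=-\phi(\theta)-(\theta'-\theta)\phi'(\theta)\ge-\phi(\theta')$, with equality at $\theta'=\theta$. Hence $h(x,y)=t\asymp x+y$.

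We have $t-y/I_0=t(I_0-v(\theta))/I_0\asymp t\theta\asymp\sqrt{xt}$. As $x/y\to0$, we have $\theta\to0$, $I_0-v(\theta)\sim\sigma_0^2\theta$ and $u(\theta)\sim\sigma_0^2\theta^2/2$. This proves (i), and also continuity at the boundary.

Differentiating \eqref{param} gives $(1-\theta)\,dx+\theta\,dy=-\phi(\theta)\,dt$. Since $-\phi(\theta)\asymp\theta(1-\theta)$, we get $\partial h/\partial x\asymp1/\theta\asymp\sqrt{h/x}$, and likewise for $y$. This is (ii).
\end{proof}

In particular $g_i$ is convex and, for $t>t'\ge\ell_i$,
\begin{equation}\label{lip}
L^{-1}\le\frac{\sqrt{g_i(t)}-\sqrt{g_i(t')}}{\sqrt t-\sqrt{t'}}\le L .
\end{equation}
Also, for $r_1\ge1$, we have $N\asymp\ell_1$ and $(N-\ell_1)/s_1\to\infty$.

\begin{lemma}\label{lem:fss}
\begin{itemize}
\item[(i)] For all $x,y>0$, $\sqrt{n^*(e^{-x},e^{-y})}\le\sqrt{h(x,y)}+C$.
\item[(ii)] If $x,y\ge C$, and $E\in\cF_n$ satisfies $\Pro_0(E)\le e^{-x}$ and $\Pro_1(E^c)\le e^{-y}$, then $\sqrt n\ge\sqrt{h(x,y)}-C$.
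\item[(iii)] The same holds, with $C_w$ in place of $C$, if $E\in\cF_{m+n}$ and, with positive probability, $W_m\le w$, $\Pro_0(E\mid\cF_m)\le e^{-x}$ and $\Pro_1(E^c\mid\cF_m)\le e^{-y}$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $n=\lceil h(x+M,y+M)\rceil$ and let $\theta$ attain this infimum. By (A1), $\Exp_0[e^{\theta\Lambda_n}]\le e^{-(1-\theta)x-\theta y}$. Markov's inequality gives $\Pro_0(\Lambda_n>x-y)\le e^{-x}$ and $\Pro_1(\Lambda_n\le x-y)\le e^{-y}$. Now apply Lemma \ref{lem:h}(ii).

(iii) We argue conditionally on $\cF_m$, on the event in the statement. For a constant $D$ to be chosen, put $x'=(\sqrt x-D)^2$ and $y'=(\sqrt y-D)^2$, and represent $(x',y')$ by $(t,\theta)$ as in \eqref{param}. By Lemma \ref{lem:h}(ii) it suffices to show that $n>t$. If not, we may increase $n$ to $\lceil t\rceil$. Then $\theta\sqrt n\asymp\sqrt{x'}$ and $(1-\theta)\sqrt n\asymp\sqrt{y'}$, so $\theta\pm n^{-1/2}\in[0,1]$.

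Let $S=\Lambda_{m+n}-\Lambda_m$, and let $\mathsf Q$ have density proportional to $e^{\theta S}$ with respect to $\Pro_0(\cdot\mid\cF_m)$. By (A1) and Taylor's formula,
\[
\Exp_{\mathsf Q}\big[e^{\pm(S-n\phi'(\theta))/\sqrt n}\big]\le e^{M+w+\max\phi''/2}.
\]
So the event $\{|S-n\phi'(\theta)|\le C_w\sqrt n\}$ has $\mathsf Q$-probability at least $1/2$. On it, the densities of the conditional laws $\Pro_0$ and $\Pro_1$ with respect to $\mathsf Q$ are at least
\[
e^{-w-nu(\theta)-C_w\theta\sqrt n}\qquad\text{and}\qquad e^{-w-nv(\theta)-C_w(1-\theta)\sqrt n},
\]
respectively. Either $E$ or $E^c$ meets this event in $\mathsf Q$-probability at least $1/4$. Hence $x\le x'+C_w\sqrt{x'}$ or $y\le y'+C_w\sqrt{y'}$, with $C_w$ independent of $D$. Both are false if $2D>C_w$.

(ii) The same argument applies without conditioning, since $W_0$ can be taken to be constant.
\end{proof}

\section{}\label{app:lower}
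This appendix contains the estimates that hold for every test. We often use the following consequence of (A1), valid also at finite stopping times $m$ and for $\cF_m$-measurable $x$:
\begin{equation}\label{half}
\Pro_1(\Lambda_{m+n}\le x\mid\cF_m)\le e^{M+(x-\Lambda_m)/2+n\phi(1/2)} .
\end{equation}

\begin{lemma}\label{lem:nu}
The following statements hold for $z>0$, as do those obtained by exchanging the hypotheses.
\begin{itemize}
\item[(i)] If $n\le\ell_1-zs_1$, $E\in\cF_n$ and $\Pro_0(E)\le\alpha$, then $\Pro_1(E)\le C/z^2$.
\item[(ii)] $\Pro_1(\nu_1\le\ell_1-zs_1)\le C/z^2$ and $\Pro_1(\nu_1>\ell_1+zs_1)\le Ce^{-z/2}$. Consequently, $\Exp_1[|\nu_1-\ell_1|;E]\le Cs_1\sqrt{\Pro_1(E)}$ for every event $E$.
\item[(iii)] Every test in $\cC(\alpha,\beta)$ has $\Exp_1[(\nu_1-\tau)^+;d=1]\le C$.
\item[(iv)] Under (A3), $|\Pro_1(\nu_1\le t)-\Phi((t-\ell_1)/s_1)|\le C_z/s_1$ for $|t-\ell_1|\le zs_1$.
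\end{itemize}
\end{lemma}
\begin{proof}
(i) For $E\in\cF_n$ with $\Pro_0(E)\le\alpha$ and $u>0$, a change of measure gives
\begin{equation}\label{com}
\Pro_1(E)\le\Pro_1(\Lambda_n>a-u)+e^{-u}.
\end{equation}
Take $u=I_1zs_1/2$, so that $a-u\ge nI_1+u$. By (A2) the right side is at most $(Mn+1)/u^2$.

(ii) The first bound follows from (i) with $E=\{\nu_1\le n\}$. For the second, (A1) gives
\[
\Pro_1(\nu_1>n)\le e^{M+\theta(a+1)+n\phi(1-\theta)},\qquad\text{where}\quad\phi(1-\theta)\le-I_1\theta+C\theta^2 .
\]
Take $\theta=1/(I_1s_1)$ and $n=\lfloor\ell_1+zs_1\rfloor$. For the last claim, integrate $\Pro_1(E)\wedge(C/z^2)$ over $z$.

(iii) Summing \eqref{half} over $n$, with $m=\tau$ and $x=a+1$, gives $\Exp_1[(\nu_1-\tau)^+\mid\cF_\tau]\le Ce^{(a-\Lambda_\tau)/2}$. Moreover $\Exp_1[e^{a-\Lambda_\tau};d=1]=e^a\Pro_0(d=1)\le1$. Apply the Cauchy--Schwarz inequality.

(iv) By (A3), $\Lambda_m$ lies in any given unit interval with probability at most $C/\sqrt m$. So \eqref{half} gives
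\[
\Pro_1(\nu_1\le n,\ \Lambda_n<a+1)\le C\sum_{1\le m<n}e^{(n-m)\phi(1/2)}\,\Exp_1\big[e^{(a+1-\Lambda_m)/2};\Lambda_m\ge a+1\big]\le\frac C{\sqrt n}.
\]
Now apply (A3) to $\Pro_1(\Lambda_n\ge a+1)$, and note that $(nI_1-a-1)/(\sigma_1\sqrt n)$ is within $C_z/s_1$ of $(t-\ell_1)/s_1$ for $n=\lfloor t\rfloor$.
\end{proof}

For a test in $\cC(\alpha,\beta)$, put $\eta_0=1$, $\eta_1=\eta$, $V_0=0$ and
\[
V_1=\Exp_1[\tau\wedge\ell_1;d=0]+\ell_1\big(\beta-\Pro_1(d=0)\big)\ge0 .
\]
For a completed test the second term vanishes.

\begin{lemma}\label{lem:regret}
Uniformly over tests in $\cC(\alpha,\beta)$,
\begin{align}
R_i&=\Exp_i[(\tau-\nu_i)^+]+V_i+O(\eta_i)\label{reg1}\\
&=\Exp_i[(\tau-\ell_i)^+]+V_i+O(s_i).\label{reg2}
\end{align}
Moreover, $\cL_i\sim\ell_i$.
\end{lemma}
\begin{proof}
Write
\begin{equation}\label{split}
\Exp_i[\tau]=\Exp_i[\nu_i]+\Exp_i[(\tau-\nu_i)^+]-\Exp_i[(\nu_i-\tau)^+].
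\end{equation}
By Lemma \ref{lem:nu}(ii)--(iii), the last expectation equals $\Exp_1[(\ell_1-\tau)^+;d=0]+O(\eta)=\beta\ell_1-V_1+O(\eta)$ when $i=1$. When $i=0$ it is $O(1+\alpha\ell_0+s_0\sqrt\alpha)=O(1)$.

The completion of the SPRT $\nu_0\wedge\nu_1$ has $(\tau-\nu_i)^+=0$ and $V_1\le\beta\Exp_0[\nu_0]=O(1)$. Therefore $\cL_0=\Exp_0[\nu_0]+O(1)$ and $\cL_1=\Exp_1[\nu_1]-\beta\ell_1+O(\eta)$, which proves \eqref{reg1}. The other claims follow from $\Exp_i|\nu_i-\ell_i|\le Cs_i$.
\end{proof}

\begin{lemma}\label{lem:cont}
For every $\eps\in(0,1)$ there is a constant $B$ with the following property. Let a test in $\cC(\alpha,\beta)$ have $R_1\le r_1$, where $r_1\ge s_1$. Let $n\ge0$ be an integer and $t\ge(\sqrt n+B)^2$. Then
\[
\Pro_i(\tau>n)\ge(1-\eps)e^{-g_i(t)},
\]
provided that $g_0(t)\le a$ if $i=0$, and that $g_1(t)\le b^*$ (equivalently, $t\le N$) if $i=1$.
\end{lemma}
\begin{proof}
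Take $i=1$ and $E=\{\tau\le n,\,d=1\}$. If $\sqrt n\le\sqrt{\ell_1}-B/2$, Lemma \ref{lem:nu}(i) gives $\Pro_1(\tau\le n)\le\beta+C/B^2\le\eps$, and we are done. Otherwise $y=g_1(t)\ge(B/2L)^2$ by \eqref{lip}. Suppose that $\Pro_1(\tau>n)\le e^{-y}$. We show that $\sqrt n\ge\sqrt t-C$, which is a contradiction when $B>C$.

If $y\le b$, then $\Pro_0(E)\le\alpha$ and $\Pro_1(E^c)\le2e^{-y}$, and Lemmas \ref{lem:fss}(ii) and \ref{lem:h}(ii) give the claim. With the hypotheses exchanged, the argument so far settles $i=0$.

It remains to consider $b<y\le\log(\ell_1/r_1)$. Let $m=\lceil\ell_1/\sqrt y\rceil$, so that $m\le\ell_1/2<n$. By \eqref{reg2},
\[
m\,\Pro_1(\tau>m,\,d=0)\le V_1\le Cr_1\le C\ell_1e^{-y}.
\]
Hence $\Pro_1(E^c,\,\tau>m)\le C\sqrt y\,e^{-y}$. We also have $\Exp_1[e^{-\Lambda_m}\Pro_0(E\mid\cF_m)]=\Pro_0(E)\le\alpha$, and $\Pro_1(\tau>m)\to1$ by Lemma \ref{lem:nu}(i). By tightness, (A2) and Markov's inequality, there is a constant $w\ge1$ such that, with positive probability,
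\[
W_m\le w,\quad\Lambda_m\le mI_1+w\sqrt a,\quad\Pro_0(E\mid\cF_m)\le w\alpha e^{\Lambda_m},\quad\Pro_1(E^c\mid\cF_m)\le w\sqrt y\,e^{-y}.
\]
Lemma \ref{lem:fss}(iii) then gives $n-m\ge h(x',y')-C\sqrt a$, where
\[
x'=a-mI_1-w\sqrt a-\log w,\qquad y'=y-\log(w\sqrt y).
\]
By homogeneity and monotonicity, $h(x',y')\ge(x'/a)h(a,y')$. Since $\sqrt y-\sqrt{y'}\le C$ and $t\le N\le Ca$, we have $h(a,y')\ge t-C\sqrt a$. Therefore
\[
n\ge t-(m/\ell_1)(t-\ell_1)-C\sqrt a\ge t-C\sqrt a,
\]
because $t-\ell_1\le C\sqrt{ay}$ by Lemma \ref{lem:h}(i). As $t\ge\ell_1$, the claim follows.
\end{proof}

\section{}\label{app:few}
\begin{proof}[Proof of Theorem \ref{th:few}]
We start with two facts. First, for fixed $D,\eps>0$ and $A$ large,
\begin{equation}\label{slack}
(\sqrt{\ell_i+u}+D)^2\le\ell_i+(1+\eps)u\qquad\text{for all }u\ge As_i .
\end{equation}
Second, \eqref{lip} gives $\sqrt t\le\sqrt{\ell_i}+L\sqrt{g_i(t)}$, so $(\sqrt t+L)^2\le\ell_i+Cs_ie^{g_i(t)}\le\Psi_i(t)$. Hence, as long as $p_{j+1}<N$,
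\begin{equation}\label{growth}
\sqrt{p_{j+1}}\ge\sqrt{p_j}+L,\qquad\text{and}\qquad\sqrt{g_i(p_{j+1})}\ge\sqrt{g_i(p_j)}+1\ \text{ if }p_j\ge\ell_i .
\end{equation}
In particular $\kappa(r)\le\sqrt N+1$.

\emph{Lower bound.} Let a test with looks $n_1<\dots<n_K$ have $R_i\le r_i$, and put $n_0=0$. Take $B$ from Lemma \ref{lem:cont} with $\eps/4$ in place of $\eps$. Let $(q_j)$ be the recursion \eqref{rec} for $(1+\eps)r$. Its terminal value is at most $N$, and we may start it at $q_0=B^2$ without changing the later terms. Write $\kappa'=\kappa((1+\eps)r)$. We prove by induction that, for $0\le j<\kappa'$,
\[
(\sqrt{n_j}+B)^2\le q_j\qquad\text{and}\qquad j<K .
\]
The first inequality implies the second, because $q_j<N$ and so $\Pro_1(\tau>n_j)>0$ by Lemma \ref{lem:cont}. It holds for $j=0$.

Suppose that it holds for $j$ and that $j+1<\kappa'$. Then $q_{j+1}=\ell_i+(1+\eps)r_ie^{g_i(q_j)}<N$ for some $i$. If $i=0$, this forces $g_0(q_j)\le\log N\le a$. Thus Lemma \ref{lem:cont} applies to this $i$, and together with \eqref{reg2} it gives
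\[
(n_{j+1}-\ell_i)^+(1-\eps/4)e^{-g_i(q_j)}\le\Exp_i[(\tau-\ell_i)^+]\le r_i+Cs_i .
\]
So $n_{j+1}\le\ell_i+(1+\eps/2)r_ie^{g_i(q_j)}$, and \eqref{slack} completes the induction. Taking $j=\kappa'-1$ gives $K\ge\kappa'$.

\emph{Upper bound.} It suffices to construct, for small $\eps$, a test with $K=\kappa(r)$ stages and $R_i\le(1+C\eps)r_i$. Let $B=\sqrt{\log(1/\eps)}\ge1$. We use the completion of the test of Subsection \ref{sub:checks}, with an acceptance check at every $j<K$ and a rejection check at those $j<K$ with $p_j\ge\ell_1$. The levels are
\begin{equation}\label{levels}
\begin{gathered}
\gamma_j=e^{-(\sqrt{g_0(p_j)}+B)^2}\vee N^{-2},\qquad\delta_j=e^{-(\sqrt{g_1(p_j)}+B)^2},\qquad\beta_j=\beta/p_j^2\qquad(j<K),\\
\alpha_j=\alpha/K\quad(j\le K),\qquad\beta_K=\eps e^{-b^*}.
\end{gathered}
\end{equation}
Let $n_j$ be the largest sample size needed at looks $1,\dots,j$. Since $p_1>\ell_0$, \eqref{growth} gives $\sum_{1\le j<K}1/p_j=o(1)$. By \eqref{checks}, the test belongs to $\cC(\alpha,\beta)$.

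Put $u_{i,j}=r_ie^{g_i(p_{j-1})}$, so that $p_j\le\ell_i+u_{i,j}$. We claim that
\begin{equation}\label{looks}
n_j\le4p_j\qquad\text{and}\qquad n_j\le\ell_i+(1+2\eps)u_{i,j},\quad i\in\{0,1\}.
\end{equation}
These bounds increase with $j$, so it is enough to verify them for the tests used at look $j$. By Lemmas \ref{lem:fss}(i) and \ref{lem:h}(ii), a rejection check and the final test need at most $(\sqrt{p_j}+C_B)^2$ observations, and \eqref{slack} applies.

For an acceptance check we use $\sqrt{b+2\log p_j}\le\sqrt b+(\log p_j)/\sqrt b$. It needs at most
\begin{equation}\label{acc1}
\big(\sqrt{p_j}+C_B+L(\log p_j)/\sqrt b\big)^2\le(\sqrt{p_j}+C_B)^2+Cp_j^{3/4}/\sqrt b
\end{equation}
observations. The last term is at most $C(b^{1/4}+u_{0,j}^{3/4})\le\eps u_{0,j}$. This gives the first bound in \eqref{looks}, and the second for $i=0$. For $i=1$ we note that the check also needs at most
\begin{equation}\label{acc2}
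(\sqrt{p_j}+C_B)^2\vee C\log^2N
\end{equation}
observations. Indeed, if $\log N\le\sqrt b$, this follows from the left side of \eqref{acc1}. Otherwise both levels of the check exceed $\exp(-C\log^2N)$. Since $C\log^2N\le\ell_1$, \eqref{looks} is proved.

Let $j_i$ be the first $j$ with $p_j\ge\ell_i$, so that $u_{i,j_i}=r_i$. By \eqref{checks}, \eqref{looks} and \eqref{growth},
\begin{align*}
\Exp_i[(\tau-\ell_i)^+]&\le(n_{j_i}-\ell_i)^++\sum_{j_i\le j<K}(n_{j+1}-\ell_i)^+\,\Pro_i(\tau>n_j)\\
&\le(1+2\eps)r_i+2r_i\sum_{l\ge0}e^{-B^2-2Bl}+4K/N\ \le\ (1+C\eps)r_i .
\end{align*}
Finally, $V_1\le\sum_jn_j\beta_j\le o(1)+4N\eps r_1/\ell_1\le C\eps r_1$. Now \eqref{reg2} gives $R_i\le(1+C\eps)r_i$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sep}]
We have $\rho_{i,0}/s_i\to\infty$. By Lemma \ref{lem:h}(i), for each fixed $l$, the ratio $\rho_{i,l+1}/s_i$ tends to infinity and is $O(\log(\rho_{i,l}/s_i))$. It is asymptotic to $\sqrt{2\log(\rho_{i,l}/s_i)}$ whenever this logarithm is $o(\ell_i)$. Since $\rho_{0,0}/s_0\asymp a/\sqrt b$ and $\rho_{1,0}/s_1\asymp\sqrt{\bar b}$, the explicit formulas follow.

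If $s_1\le r_1\le2\rho_{1,0}$, then $b^*\sim\bar b$, so $N-\ell_1\sim\rho_{1,0}$ by concavity. By \eqref{rho},
\begin{equation}\label{up}
\Psi_i(\ell_i+\rho_{i,l+1})=\ell_i+(r_i/s_i)\rho_{i,l}.
\end{equation}
If $r_i\le\rho_{i,l+1}$, the convexity of $g_i$ gives, for fixed $\eps\in(0,1)$,
\begin{equation}\label{down}
\Psi_i(\ell_i+(1-\eps)\rho_{i,l+1})\le\ell_i+\rho_{i,l+1}(\rho_{i,l}/s_i)^{1-\eps}\le\ell_i+(1-\eps)\rho_{i,l}.
\end{equation}

(i) Let $r=(1+\eps)(\rho_{0,j},\rho_{1,k})$. Since $\Delta\asymp N$, \eqref{up} shows that $\Psi_0(t)\ge N$ for $t\ge\ell_0+\rho_{0,1}$. If $j\ge1$, then \eqref{up} and $\Psi_1\ge\ell_1$ give $p_j\ge\ell_0+\rho_{0,1}$. If $j=0$, then $k\ge1$ and $\Psi_0(0)\ge\Psi_1(0)$. In both cases $p_{j+1}\ge N\wedge(\ell_1+r_1)$, and $\Psi_0$ plays no further role. Applying \eqref{up} $k$ times gives $p_{j+k+1}=N$. Now use Theorem \ref{th:few} and let $\eps\to0$.

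(ii) Set $\rho_{i,-1}=\infty$, and suppose that $r_0\le(1-\eps)\rho_{0,j-1}$ and $s_1\le r_1\le(1-\eps)\rho_{1,k-1}$. By \eqref{down}, $p_j\le\ell_0+(1-\eps)\Delta<\ell_1$. By \eqref{down} again, $p_{j+k}<N$. Hence $\kappa(r)\ge j+k+1$.

Given a $K$-stage test, let $j$ be the least index with $R_0\ge(1-2\eps)\rho_{0,j}$, and $k$ the least index with $R_1\ge(1-2\eps)\rho_{1,k}$, both capped at $K$. The previous paragraph and Theorem \ref{th:few} give $j+k\le K-1$. Since $\rho_{0,j}$ decreases in $j$, we may increase $j$ until equality holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bal}]
Here $a\asymp b$ and $N=h(a,b)$. Start both sequences in \eqref{rho} from $\rho_{i,0}=N-\ell_i\asymp b$ instead, so that $\rho_{i,l}\sim s_i\sqrt{\log_lb}$ for $l\ge1$. If $r_i\le(1-\eps)\rho_{i,K-1}$ for one $i$, then \eqref{down} gives $p_K<N$. If $r_0=r_1=(1+\eps)\max_i\rho_{i,K-1}$, then \eqref{up} gives inductively $p_j\ge\max_i(\ell_i+\rho_{i,K-j})$ for $1\le j\le K$, because $\rho_{0,l}\asymp\rho_{1,l}$ and $\Delta=o(\rho_{1,l})$. So $p_K=N$. Apply Theorem \ref{th:few}.
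\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:first}]
Let $a/b\to\infty$. Then $\ell_0+\rho_{0,j}=h(x_j,b)$, where $x_j=\log(\rho_{0,j-1}/s_0)$. By Lemma \ref{lem:h}(i), $x_1=\log a+O(\log b)$ and $x_{j+1}=\log(x_j+b)+O(\log b)$. Hence $x_j=\log_ja+O(\log b)$, and $h(x_j,b)\sim h(\log_ja,b)$. Corollary \ref{cor:sep} gives the first claim. Since $\rho_{1,0}=o(\ell_1)$, and $h(x,b)\sim\ell_0$ if and only if $x=o(b)$, it also gives the second claim in this case.

If $a=O(b)$, the condition $\log_{K-1}a=o(b)$ holds. For $r_i=\eps\ell_i$ we have $\Psi_i((1+\eps)\ell_i)\ge N$, so $\kappa(r)\le3$ and Theorem \ref{th:few} applies. The general case follows by passing to subsequences.
\end{proof}

\section{}\label{app:many}
\begin{proof}[Proof of Theorem \ref{th:many}]
Let $\eps$ be small, and put
\[
Z=\eps^{-2},\qquad\cW_i=[\ell_i-Zs_i,\ \ell_i+Zs_i],\qquad\cW=\cW_0\cup\cW_1,\qquad m_i=\lceil\eps s_i/r_i\rceil .
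\]
By \eqref{Qbounds}, $m_i\le\eps Q+1$. Divide $\cW$ into at most $C_\eps$ intervals, called \emph{pieces}, so that each $\cW_i$ is a union of pieces on which $f_i$ varies by a factor of at most $1+\eps$. If a function $\psi$ has supremum and total variation at most $C_\eps s_i$ on $\cW_i$, then Lemma \ref{lem:nu}(iv) and integration by parts give
\begin{equation}\label{equi}
\Big|\Exp_i[\psi(\nu_i);\nu_i\in\cW_i]-\int_{\cW_i}\psi f_i\Big|\le C_\eps .
\end{equation}

We also need to count iterations. Starting from $z\ge256$, the map $z\mapsto e^{\sqrt z}$ exceeds $v$ after at most $\lambda(z,v)+C$ steps, while the map $z\mapsto e^{z^3}$ needs at least $\lambda(z,v)-C$ steps. To see this, compare them with the exponential map in the variables $z^{1/4}$ and $z^4$, respectively.

\emph{Lower bound: looks inside $\cW$.} Let a multistage test have $R_i\le r_i$. Let $\cG$ consist of $0$, the looks, the endpoints of the pieces, and the points that divide each $\cW_i$ into $m_i$ equal parts. Put
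\[
\psi(t)=\min_{p\in\cG}\big\{(p-t)^++(t-p)^+/\eps\big\}.
\]
Since $\tau\in\cG$, \eqref{reg1} and Lemma \ref{lem:nu}(iii) give $\Exp_i[\psi(\nu_i);d=i]\le r_i+C_\eps\eta_i$. On $\cW_i$ we have $\psi\le2Zr_i/\eps$, and $\Pro_i(d\ne i)\to0$. So \eqref{equi} gives $\int_{\cW_i}\psi f_i\le(1+\eps)r_i$ for large $A$.

Let $w$ attain the maximum in $Q$, and let $f=wf_01_{\cW_0}/r_0+(1-w)f_11_{\cW_1}/r_1$. Suppose that $\cG$ divides $\cW$ into $k$ cells. The integral of $\psi$ over a cell of length $u$ is $u^2/(2(1+\eps))$. By the Cauchy--Schwarz inequality,
\[
1+\eps\ge\int\psi f\ge\sum_{\text{cells }D}\frac{(\int_D\sqrt f)^2}{2(1+\eps)^2}\ge\frac{(\int\sqrt f)^2}{2(1+\eps)^2k}.
\]
By \eqref{Qbounds}, $\int\sqrt f\ge\sqrt{2Q}-\sum_i\int_{\cW_i^c}\sqrt{f_i/r_i}\ge(1-\eps)\sqrt{2Q}$. Discounting the added points, at least $(1-C\eps)Q-C_\eps$ looks lie in $\cW$.

\emph{Lower bound: looks outside $\cW$.} Let $Z'$ be a large multiple of $Z$, and let $z\ge Z'\vee(r_i/s_i)$. Assume that $z\le\log_2\ell_1$ if $i=1$, and that $e^{z^3}\le(\Delta+r_1)/s_0$ if $i=0$. We apply Lemma \ref{lem:cont} with $1/2$ in place of $\eps$, with $r_1\vee s_1$ in place of $r_1$, and with $n=\lfloor\ell_i+zs_i\rfloor$, $t=(\sqrt n+B)^2$. By \eqref{lip}, $g_i(t)\le Cz^2$. This is at most $a$ if $i=0$, and at most $\frac14\log\ell_1\le b^*$ if $i=1$. Hence $\Pro_i(\tau>n)\ge\frac12e^{-Cz^2}$.

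On the other hand, $\Exp_i[(\tau-\ell_i)^+]\le Czs_i$ by \eqref{reg2}. Therefore there is a look in
\[
(\ell_i+zs_i,\ \ell_i+e^{z^3}s_i].
\]
Let $z$ run through the orbit of $Z'\vee(r_i/s_i)$ under $z\mapsto e^{z^3}$, subject to the above restrictions. For the two values of $i$ together, this gives at least $J-C_\eps$ intervals.

Those with $i=1$ lie to the right of $\cW$ and of $\ell_1+r_1$. Those with $i=0$ lie between $\cW_0$ and $\ell_1+r_1$. So all the intervals are disjoint. At most $C_\eps$ of them meet $\cW_1$: if $\Delta\ge2Zs_1$, the distances from $\ell_0$ to the ends of $\cW_1$ have ratio at most $3$, and otherwise both are at most $C_\eps s_0$. Altogether, $K^*(r)\ge J+(1-C\eps)Q-C_\eps$.

\emph{Upper bound.} Let $q=wf_0/r_0+(1-w)f_1/r_1$, with the same $w$. By maximality, the derivative of $\int\sqrt q$ in the direction $f_i/r_i-q$ is nonpositive. By monotone convergence this means that $\int f_i/\sqrt q\le r_i\int\sqrt q$. So the function $\xi=\frac12\sqrt q\int\sqrt q$ satisfies
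\[
\int\xi=Q,\qquad\int\frac{f_i}{2\xi}\le r_i .
\]
Let $\bar N=\lceil C_1\ell_1\rceil$, with $C_1$ so large that $e^{M+\bar N\phi(1/2)}\le\alpha\beta/\bar N$. Let $\zeta_i=Zm_i^2\vee(\eps r_i/s_i)$. Form a grid from $\bar N$ and those of the following points that lie in $(0,\bar N]$:
\begin{itemize}
\item[(a)] the points, endpoints included, that divide each piece $D$ into $\lceil\int_D\xi\rceil$ equal parts;
\item[(b)] the points $\ell_i\pm s_iZ(m_i/k)^2$, for $1\le k\le m_i$ and $i\in\{0,1\}$;
\item[(c)] the points $\ell_i+s_iz$, with $z$ in the orbit of $\zeta_i$ under $z\mapsto e^{\sqrt z}$, up to the first one beyond $\bar N$ if $i=1$, and up to the first one beyond $\ell_1+s_1\zeta_1$ if $i=0$.
\end{itemize}
Since $s_1\le C(s_0+\Delta)$, we have $(\Delta+s_1\zeta_1)/s_0\le C_\eps m_1^2(1+(\Delta+r_1)/s_0)$. So (c) contributes at most $J+m_1+C_\eps$ points, and the grid has at most $J+(1+C\eps)Q+C_\eps$ points.

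Round the grid points up to integers, and use the completion of the test of Subsection \ref{sub:grid}. By \eqref{grid} and (A1), it belongs to $\cC(\alpha,\beta)$. Let $\omega(t)$ be the distance from $t$ to the next point of the unrounded grid, with $\omega(t)=0$ for $t>\bar N$. Then $(\tau-\nu_i)^+\le\omega(\nu_i)+1$. Write $\nu_i=\ell_i+s_iz$. We bound $\Exp_i[\omega(\nu_i)]$ on four ranges of $z$.
\begin{itemize}
\item $|z|\le Z$. On a piece $D$ we have $\int_D\omega\le|D|^2/(2\int_D\xi)\le\int_D1/(2\xi)$. By \eqref{equi}, the contribution is at most $(1+\eps)r_i+C_\eps$.
\item $z<-Z$ or $Z<z\le Zm_i^2$. By (b), $\omega\le6s_i|z|^{3/2}/(m_i\sqrt Z)$. By Lemma \ref{lem:nu}(ii), $\Exp_i[|z|^{3/2};|z|>Z]\le C/\sqrt Z$. The contribution is at most $Cs_i/(m_iZ)\le C\eps r_i$.
\item $Zm_i^2<z\le\zeta_i$. Here $\omega\le\eps r_i$.
\item $z>\zeta_i$. Here $\omega\le s_ize^{C\sqrt z}$. This is immediate from (c), unless $i=0$ and $\nu_0=\ell_1+s_1z'$ with $z'>\zeta_1$. In that case $\omega\le s_1e^{\sqrt{z'}}$, where $s_1\le s_0z$ and $z'\le Cz$. By Lemma \ref{lem:nu}(ii), the contribution is at most $Cs_i/\zeta_i\le C\eps r_i$.
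\end{itemize}
By \eqref{reg1}, $R_0\le(1+C\eps)r_0$. Hence $\Exp_0[\tau]\le C\ell_0$, and $V_1=O(1)$ by \eqref{grid}. So also $R_1\le(1+C\eps)r_1$. Finally we replace $r$ by $r/(1+C\eps)$, which multiplies $Q$ by $1+C\eps$ and changes $J$ by $O(1)$.

\emph{Removing $\eta$.} For iid data and finite Markov chains, the conditional $\Pro_1$-expected time for $\Lambda$ to rise by $x\ge0$ is $x/I_1+O(1)$, uniformly in $x$ and in the past. For iid data this follows from Wald's identity and the bounded mean overshoot \cite{L70}. For Markov chains it holds because the increments are bounded and $S_{1,n}$ differs from a martingale by a bounded amount.

Since $\Exp_1[(-\Lambda_\tau)^+]\le\Exp_1[e^{-\Lambda_\tau}]\le1$, this fact and Lemma \ref{lem:nu}(iii) give $\Exp_1[(\nu_1-\tau)^+]\le\beta\ell_1+C$ for every test in $\cC(\alpha,\beta)$. A completed SPRT, on a grid or not, settles on $d=0$ at a time before $\nu_1$ at which $\Lambda\le0$. For such a test, therefore,
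\[
\Exp_1[(\nu_1-\tau)^+]\ge\Exp_1[\nu_1-\tau;d=0]\ge\beta\ell_1-C-\Exp_1[\tau;d=0].
\]
By \eqref{split}, $\cL_1=\Exp_1[\nu_1]-\beta\ell_1+O(1)$. It follows that $R_1\ge\Exp_1[(\tau-\nu_1)^+]-C$ for every test, and $R_1\le\Exp_1[(\tau-\nu_1)^+]+C$ for the test constructed above. These two bounds replace \eqref{reg1}, which was the only source of $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:mid}]
It suffices to argue along a sequence of $(\alpha,\beta,r)$ on which $r_1/s_1$ and $\Delta/s_1$ converge in $[0,\infty]$. Fix a large $Z$ and put $c_i=\ell_i-Zs_i$. In this proof $C$ may depend on $\eps$, but not on $Z$. We convert a test into a grid as in \eqref{ideal}, and a grid into a test, each time losing at most $Cr_i/Z$.

\emph{Step 1: a common cost.} For points $0=t_0\le\dots\le t_K$ and numbers $u_{i,j}\in[0,1]$, let
\[
\cE_i=\sum_{j<K}(t_{j+1}\vee c_i-t_j\vee c_i)\,u_{i,j}-Zs_i .
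\]
For a grid, take $u_{i,j}=\Gamma_i(t_j)$. Then $\cE_i$ is within $Cs_i/Z$ of the left side of \eqref{ideal}. For a test with looks $t_j$, take $u_{i,j}=\Pro_i(\tau>t_j)$, so that $\cE_i=\Exp_i[\tau\vee c_i]-\ell_i$. We have
\[
-(c_i-\nu_i)^+\le\tau\vee\nu_i-\tau\vee c_i\le(\nu_i-\tau)^+1\{d=i\}+|\nu_i-c_i|\,1\{d\ne i\},
\]
and $\Exp_i[\nu_i]=\ell_i+o(s_i)$ by Lemma \ref{lem:nu}(ii) and (iv). So Lemma \ref{lem:nu} and \eqref{reg1} give $|R_i-V_i-\cE_i|\le Cs_i/Z$.

\emph{Step 2: comparison.} Let $(t_j,u_{i,j})$ come from a grid or a test with $\cE_i\le2r_i$. Let a second array $(t'_j,u'_{i,j})$, with $t'_K=O(N)$, satisfy for both $i$
\begin{align}
t'_j&\le t_j+(C/Z)(r_i+|t_j-\ell_i|)&&\text{for all }j,\label{cmp1}\\
u'_{i,j}&\le u_{i,j}+N^{-2}&&\text{whenever }t_j\ge c_i\text{ and }t'_j<t'_{j+1}.\label{cmp2}
\end{align}
We claim that $\cE'_i\le\cE_i+Cr_i/Z$. The $u_{i,j}$ are the tail probabilities of a random variable $Y_i$ with values among the $t_j$. By Lemma \ref{lem:nu}(i), or by the form of $\Gamma_i$, we have $u_{i,j}\ge1-C/Z^2$ when $t_j<c_i$, and $\Exp|Y_i\vee c_i-\ell_i|\le Cr_i$. Thus $u'_{i,j}\le(1+C/Z^2)u_{i,j}+N^{-2}$ in every nonzero term of $\cE_i'$. The right side of \eqref{cmp1} increases with $t_j$, so summation by parts gives
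\[
\cE'_i+Zs_i\le(1+C/Z^2)(\cE_i+Zs_i+Cr_i/Z)+o(1).
\]
This proves the claim.

\emph{Step 3: moving one point.} For $j<K$ with $c_i\le t_j\le N$, we find a position $t_{i,j}$ from which on \eqref{cmp2} can be met for this $i$, and which satisfies, uniformly in $j$,
\begin{equation}\label{move}
t_{i,j}-t_j\le o(s_i+|t_j-\ell_i|)\qquad\text{and}\qquad t_{i,j}-t_j\le Cs_1 .
\end{equation}
By passing to subsequences, it is enough to treat the cases where $z=(t_j-\ell_i)/s_i$ is bounded or tends to infinity. For bounded $z$, Lemma \ref{lem:h}(i) gives $\Gamma_i(t_j)=1-\Phi(z)+o(1)$.

Suppose first that we are given a test with $R_i\le r_i$. For bounded $z$, \eqref{com} with $u=\ell_i^{1/4}$ (or its mirror image) and (A3) give $\Pro_i(\tau>t_j)\ge1-\Phi(z)-o(1)$. So $\Gamma_i(t_{i,j})\le u_{i,j}$ for some $t_{i,j}=t_j+o(s_i)$. For $z\to\infty$, take $t_{i,j}=(\sqrt{t_j}+B)^2$, with $B$ from Lemma \ref{lem:cont} for $\eps=1/2$. Since $\Gamma_i\le\frac12e^{-g_i}$ on $[\ell_i,\infty)$ and $e^{-a}\le N^{-2}$, either $\Gamma_i(t_{i,j})\le u_{i,j}+N^{-2}$ or $t_{i,j}>N$. The same lemma gives $t_K\ge N-C\sqrt N$. The new grid will be truncated at, and end at, the value of $N$ for $(1+\eps)r$, which is at most $N$.

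Suppose next that we are given a grid satisfying \eqref{ideal}. At a cost of at most $1$ we may assume that $t_1,\dots,t_{K-1}$ are distinct integers. We use the completed test of Subsection \ref{sub:checks}, with acceptance checks where $t_j\ge c_0$, rejection checks where $t_j\ge c_1$, and levels
\[
\gamma_j=\Gamma_0(t_j)\vee N^{-2},\quad\delta_j=\Gamma_1(t_j),\quad\alpha_j=\alpha/K,\quad\beta_j=\beta/t_j^2,\quad\beta_K=e^{-b^*}/Z .
\]
Let $t_{0,j}$ and $t_{1,j}$ be the sample sizes that the two checks need. For bounded $z$, the thresholds $\log\beta_j$ and $|\log\alpha_j|$ for $\Lambda$, together with (A3), show that $t_{i,j}\le t_j+o(s_i)$. For $z\to\infty$, we have $\Gamma_i\ge e^{-(\sqrt{g_i}+1)^2}$, so the estimates that follow \eqref{levels}, including \eqref{acc1} and \eqref{acc2}, apply with $B=1$ and give \eqref{move}. The final test needs at most $N+C\sqrt N$ observations. By \eqref{checks}, with the looks $t'_j=O(t_j)$ chosen below, the test belongs to $\cC(\alpha,\beta)$ and has $V_1\le C\log N+Cr_1/Z\le Cr_1/Z$.

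\emph{Step 4: both hypotheses at once.} Let $t'_j$ be the running maximum of the $t_j$ and the $t_{i,j}$, with the last point treated as in Step 3. Then \eqref{cmp2} holds, and it remains to check \eqref{cmp1} for each displacement. That of the last point is admissible, because $(N-\ell_i)/\sqrt N\to\infty$. By \eqref{move}, the displacement due to hypothesis $i$ satisfies \eqref{cmp1} for the same $i$. The displacement due to hypothesis $1$ also satisfies it for $i=0$, because $s_1+|t-\ell_1|\le C_Z(s_0+|t-\ell_0|)$ for $t\ge c_1$. By \eqref{move}, the displacement due to hypothesis $0$ satisfies it for $i=1$, unless
\[
r_1=O(s_1),\qquad\Delta/s_1\to\infty\qquad\text{and}\qquad|t_j-\ell_1|\le Zs_1 .
\]

For such $j$ we drop $t_{0,j}$, and replace \eqref{cmp2} for $i=0$ by $u'_{0,j}\le\Gamma_0(\ell_0+\Delta/2)+N^{-2}$. For a grid this is automatic. For a test it is met by an acceptance check of size $\ell_0+\Delta/2+o(\Delta)\le t_j$. For these $j$, $u_{1,j}$ is bounded below by a constant that depends on $Z$, and $\cE_1=O(s_1)$. So the increments $t'_{j+1}-t'_j$ over these $j$ add up to at most $C_Zs_1$. By convexity, $g_0(\ell_0+\Delta/2)\ge c\Delta/s_0$. The change therefore adds at most $C_Zs_1e^{-c\Delta/s_0}=o(s_0)$ to $\cE'_0$.

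By Steps 1 and 2, a $K$-stage test with $R_i\le r_i$ yields a grid with $K$ points that satisfies \eqref{ideal} for $(1+\eps)r$, once $Z$ is large. Conversely, a grid with $K$ points that satisfies \eqref{ideal} for $r$ yields a $K$-stage test with $R_i\le(1+C/Z)r_i$. Applying the latter to $(1-\eps)r$ completes the proof.
\end{proof}

\end{document}
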